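\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{theorem*}{Theorem (Informal)}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Zn}{\mathbb{Z}_n}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bPhi}{\bm{\Phi}}
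\newcommand{\btau}{\bm{\tau}}
\newcommand{\bzeta}{\bm{\zeta}}
\allowdisplaybreaks

\title{Phase-Only Compressed Sensing from Fourier Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phase-only compressed sensing (PO-CS) asks for a sparse signal given only the phases of its complex measurements. The problem originates in reconstruction from Fourier phase, yet the published guarantees of exact recovery at a near-linear rate are for Gaussian matrices. This paper treats randomly sampled rows of the discrete Fourier transform, for which uniform recovery is impossible and the restricted isometry property behind the Gaussian theory fails at every sparse signal. We consider $s$-sparse signals in $\CC^n$ whose support and amplitudes are fixed and whose nonzero entries have independent uniform phases. First, for \emph{every} support of a zero-padded signal with bounded dynamic range, we show that $s\,\mathrm{polylog}(n)$ Fourier phases suffice for exact recovery in polynomial time. The number drops to $O(s\log n)$ when the support has small overlap with its translates and reflections, as almost all supports of size between $\mathrm{polylog}(n)$ and $n/\mathrm{polylog}(n)$ do. Second, for such supports we prove that linearized basis pursuit, the standard estimator in PO-CS, is exact and robust to bounded noise with $s\,\mathrm{polylog}(n)$ phases. This result allows arbitrarily small nonzero entries. The main tool is an entrywise description of the spectrum of the phase: discarding the magnitudes can hide an entry of the signal only at a location that a triple convolution of the observed spectrum reveals.
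\end{abstract}

\section{Introduction}
Compressed sensing began with a theorem about the Fourier transform. Cand\`es, Romberg and Tao \cite{CRT} showed that a fixed $s$-sparse $\bx\in\CC^n$ is recovered by $\ell_1$ minimization from $O(s\log n)$ randomly chosen Fourier coefficients. The corresponding sensing matrix is the partial Fourier matrix
\begin{equation}\label{eq:Phi}
\bPhi=[\chi_k(\omega_i)]_{i\in[m],\,k\in\Zn},\qquad \chi_k(\omega)=e^{2\pi\bi k\omega/n},
\end{equation}
and we take the frequencies $\omega_i$ to be independent and uniform in $\Zn$.

Phase-only compressed sensing (PO-CS) is the problem of recovering a sparse unit vector $\bx$ from
\[
\bz=\sign(\bPhi\bx),
\]
where $\sign(w)=w/|w|$ acts entrywise and $\sign(0)=1$. This problem also comes from the Fourier transform. Oppenheim and Lim \cite{OL} observed that the Fourier phase retains much of a signal. Hayes, Lim and Oppenheim \cite{HLO} proved that a real sequence of length $N$ is determined up to scale by $N-1$ Fourier phases, provided its $z$-transform has no zeros on the unit circle or in conjugate reciprocal pairs. It is natural to ask whether the two theorems can be joined, so that the number of Fourier phases depends on the sparsity instead of the length.

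The compressive theory has developed for a different matrix. After the experiments of Boufounos \cite{Bou} and the approximate guarantee of \cite{FDVJ}, Jacques and Feuillen \cite{JF} proved exact recovery for complex Gaussian $\bPhi$ by linearization. For complex signals, their method forms from the (possibly noisy) observations $\breve\bz$ the real-linear map
\begin{equation}\label{eq:Az}
\bA_{\breve\bz}\bu=\begin{bmatrix}\frac1{\kappa m}\Re(\breve\bz^*\bPhi\bu)\\[1mm] \frac1{\sqrt m}\Im(\mathrm{diag}(\breve\bz)^*\bPhi\bu)\end{bmatrix},
\end{equation}
where $\kappa=\sqrt\pi/2$ in our normalization, and solves
\begin{equation}\label{eq:BP}
\hat\bx\in\arg\min\|\bu\|_1\quad\text{subject to }\|\bA_{\breve\bz}\bu-\be_1\|_2\le\varepsilon,\qquad \bx^\sharp=\hat\bx/\|\hat\bx\|_2 .
\end{equation}
(If $\hat\bx=0$, let $\bx^\sharp$ be any unit vector.) They showed that $\bA_\bz$ has the restricted isometry property (RIP). Chen and Ng \cite{CN} made the guarantee uniform, Chen, Ng and Scarlett \cite{CNS} made it uniformly instance optimal and robust to several kinds of noise, and Chen, Lai and Maleki \cite{CLM} located the phase transition. All of these results assume Gaussian $\bPhi$. The questions left open in \cite{CNS} include structured sensing matrices, new algorithms, and an analysis without RIP. (Their question on other nonlinear models is taken up in \cite{CM}.)

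The Gaussian statements are false for (\ref{eq:Phi}). A filter with positive frequency response does not change the Fourier phase, and a short filter preserves sparsity. As a result, no set of frequencies identifies all sparse signals, and $\bA_\bz$ annihilates a nonzero $2s$-sparse vector for \emph{every} $s$-sparse $\bx$ (Proposition \ref{pro:obs}). Some signals must therefore be excluded. We fix the support and the amplitudes, both unknown to the decoder, and draw the phases of the nonzero entries at random, as in nonuniform linear compressed sensing \cite{CR,Tropp}.

Our first contribution is a compressive version of the Hayes--Lim--Oppenheim theorem with no condition on the support, apart from zero padding. The dynamic range $R$ is the ratio of the largest to the smallest nonzero amplitude.

\begin{theorem*}
For every support $S\subset\{0,\dots,\lfloor n/4\rfloor\}$ of size $s\ge3$, a polynomial-time algorithm recovers $\bx$ exactly, with probability $1-o(1)$, from $s\cdot\mathrm{poly}(R,\log n)$ random Fourier phases. Once $s\ge(R\log n)^{C_0}$, the number of phases is $O(R^4s\log^6n)$.
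\end{theorem*}

The difficulty is to locate the support. Discarding the magnitudes creates spurious components at $j_1+j_2-j_3$, and at longer combinations of points of $S$. If $S$ contains long progressions, these components are as large as the entries of $\bx$ and can cancel them, however many frequencies are sampled. We prove that cancellation is confined to locations where a triple convolution of the observed spectrum is large. This gives a small superset of $S$, and linear algebra finishes the recovery.

Our second contribution concerns the estimator (\ref{eq:BP}) itself. We say that $S$ has small overlap if it shares only a $1/\mathrm{polylog}(n)$ fraction of its points with each of its nontrivial translates and each of its reflections.

\begin{theorem*}
Suppose that $S$ has small overlap and $\|\bx\|_\infty\le\mathrm{polylog}(n)/\sqrt s$. Then with $m=s\,\mathrm{polylog}(n)$ random Fourier phases, (\ref{eq:BP}) recovers $\bx$ exactly with probability $1-1/n$. Adversarial noise bounded by $\tau_0$, added before or after taking the phases, causes an error of at most $\tau_0\,\mathrm{polylog}(n)$.
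\end{theorem*}

This covers a uniformly random support with complex Gaussian entries, up to sparsity $n/\mathrm{polylog}(n)$. Table \ref{tab} summarizes the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Matrix & Support & Number of phases & Noise guarantee\\\hline
\cite{HLO} & Fourier & length $N$, not sparse & $N-1$ & No\\\hline
\cite{JF,CNS} & Gaussian & arbitrary & $O(s\log(en/s))$ & Yes\\\hline
Thm.~\ref{thm:every}(a) & Fourier & arbitrary, zero-padded & $O(R^4s\log^6n)$ & No\\\hline
Thm.~\ref{thm:every}(b) & Fourier & small overlap, zero-padded & $O(R^2s\log n)$ & No\\\hline
Thm.~\ref{thm:BP} & Fourier & small overlap & $O(K^2s\log^7n)$ & Yes\\\hline
\end{tabular}
\caption{Exact recovery from phases. The last three rows assume that the nonzero entries have random phases, and $K=\sqrt s\|\bx\|_\infty$.}\label{tab}
\end{table}

To our knowledge, these are the first guarantees of exact sparse recovery from a near-linear number of phases of the plain Fourier transform. The closest Fourier result we know concerns the related problem of finding two sparse filters from the ratio of their transforms. There, Mulleti, Lee and Eldar \cite{MLE} prove identifiability from $2s^2$ frequencies.

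{\bf Organization.} Section \ref{sec:pre} introduces the model and the two obstructions. Section \ref{sec:main} describes the spectrum of the phase and proves recovery for arbitrary supports. Section \ref{sec:BP} analyzes basis pursuit, and Section \ref{sec:con} lists what remains open. Theorem \ref{thm:spec} is proved in Appendix \ref{app:A}, and two lemmas are proved in Appendix \ref{app:B}.

\section{Preliminaries}\label{sec:pre}
Vectors in $\CC^n$ are indexed by $\Zn$, and $\langle\bu,\bv\rangle=\bu^*\bv$. We write $f_\bu=\sum_ku_k\chi_k$ and $f=f_\bx$, so that $z_i=\sign f(\omega_i)$. For $g:\Zn\to\CC$, let $\E_\omega g$ be the average of $g$ over $\Zn$ and $\|g\|_{L^2},\|g\|_{L^\infty}$ the associated norms. The Fourier coefficients of $g$ are $g[k]=\E_\omega(g\overline{\chi_k})$, and $g[S]=(g[k])_{k\in S}$. The sample average is $\E_mg=\frac1m\sum_{i=1}^mg(\omega_i)$, and $\|g\|_m^2=\E_m|g|^2$. For a real function $P$ on $\Zn$ we put $\tilde P(k)=P(-k)$ and
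\[
P^{(3)}=P*P*\tilde P,\qquad\text{that is,}\qquad P^{(3)}(k)=\sum_{k_1+k_2-k_3=k}P(k_1)P(k_2)P(k_3).
\]
The letters $C,c$ denote positive absolute constants that may change between lines, and $A\lesssim B$ means $A\le CB$. We assume that $n$ exceeds an absolute constant. The abbreviation w.h.p.\ means with probability at least $1-Cn^{-3}$.

\subsection{Signal Model}
Fix $S\subset\Zn$ with $|S|=s$ and amplitudes $a_j>0$, $j\in S$, with $\sum_ja_j^2=1$. The signal is
\begin{equation}\label{eq:model}
x_j=a_j\zeta_j,\qquad\zeta_j=e^{\bi\theta_j}\qquad(j\in S),
\end{equation}
where the $\theta_j$ are independent, uniform on $[0,2\pi)$, and independent of the frequencies. Off $S$ we set $x_j=a_j=\zeta_j=0$. Let
\[
b=\max_{j\in S}a_j,\qquad a_{\min}=\min_{j\in S}a_j,\qquad R=b/a_{\min},\qquad K=b\sqrt s .
\]
Then $1\le K\le R$. The \emph{overlap} of $S$ is
\[
\rho=\frac1s\max\Big\{\max_{t\ne0}|S\cap(S+t)|,\ \max_t|S\cap(t-S)|\Big\}\ \ge\ \frac1s .
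\]

\begin{rem}[Typical supports]\label{rem:typ}
A uniformly random $S$ of size $s$ has $\rho\lesssim s/n+(\log n)/s$ w.h.p. Indeed, for fixed $t$ the pairs $\{j,j+t\}$ split into three matchings, and the pairs $\{j,t-j\}$ form one matching, apart from at most two $j$ with $2j=t$. The probability that $S$ contains $r$ pairs of a given matching is at most $\binom nr(s/n)^{2r}\le(es^2/(nr))^r$. A union bound with $r$ of order $s^2/n+\log n$ gives the claim.
\end{rem}

\subsection{Concentration Bounds}
Let $p$ be the smallest even integer with $p\ge5\log n$, and write $\|Y\|_{(p)}=(\E|Y|^p)^{1/p}$. By Markov's inequality, $|Y|\le e\|Y\|_{(p)}$ with probability at least $1-n^{-5}$. Every Lipschitz function $Y$ of $(\theta_j)_{j\in S}$ satisfies
\begin{equation}\label{eq:poin}
\|Y-\E Y\|_{(p)}\lesssim\sqrt p\,\big\||\nabla Y|\big\|_{(p)} .
\end{equation}
This is the Gaussian inequality of Maurey and Pisier \cite{Pis}, since a uniform variable is a Lipschitz image of a Gaussian one. Hoeffding's inequality and a union bound over $\Zn$ show that w.h.p.
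\begin{equation}\label{eq:sup}
\|f\|_{L^\infty}\lesssim\sqrt{\log n},\qquad\|q\|_{L^\infty}\lesssim b\sqrt{\log n},\qquad\text{where }q=\sum_jx_j^2\chi_{2j}.
\end{equation}
Also $\|q\|_{L^2}\le\sqrt2\,b$ always, because $j\mapsto2j$ is at most two-to-one.

The back-projection $\by=\frac1m\bPhi^*\bz$, studied for Gaussian matrices in \cite{FDVJ}, has conditional mean $\bF$ given $\bx$, where
\[
F_k=(\sign f)[k],\qquad\sum_k|F_k|^2=1 .
\]
Hoeffding's inequality for the real and imaginary parts gives, w.h.p.,
\begin{equation}\label{eq:back}
\|\by-\bF\|_\infty\le\eta:=4\sqrt{(\log n)/m}.
\end{equation}
We also use the elementary bound (e.g., \cite[Lem.~8]{CN})
\begin{equation}\label{eq:sign}
|\sign(w+w')-\sign(w)|\le\min\{2,\,2|w'|/|w|\}.
\end{equation}

\subsection{Failure of Uniform Recovery and RIP}
The first part of the next statement is the classical ambiguity of \cite{HLO}.

\begin{pro}\label{pro:obs}
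Let $\bx\ne0$ be any $s$-sparse vector with $s<n/2$, and let the frequencies be arbitrary. Some $3s$-sparse vector that is not a multiple of $\bx$ has the same phases $\bz$. Moreover, $\bA_\bz\bu=0$ for some nonzero $2s$-sparse $\bu$.
\end{pro}
\begin{proof}
By the uncertainty principle \cite{DS}, $f$ is nonzero at $n/s>2$ or more frequencies. So $(2+\Re\chi_1)f$ is not a multiple of $f$. It has the same phases and at most $3s$ nonzero coefficients. Next, for $\alpha\in\CC\setminus\{0\}$ define $\bu$ by $f_\bu=\Re(\alpha\chi_1)f$. Then $\bu$ is nonzero and $2s$-sparse, and the last $m$ entries of $\bA_\bz\bu$ vanish. The first entry is a real-linear function of $\alpha$, so it vanishes for some $\alpha\ne0$.
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Spectrum of the Phase}
Let $\mu(k)=a_k^2$ and $\nu=\mu*\tilde\mu$, and define
\begin{equation}\label{eq:sigma}
\sigma=\sum_{r\ge0}\lambda_r\,\mu*\nu^{*r},\qquad\lambda_r=\frac{\pi}{4(r+1)}\left[4^{-r}\binom{2r}r\right]^2 .
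\end{equation}
The $\lambda_r$ decrease and sum to $1$ (see Appendix \ref{app:gauss}). Thus $\mu,\nu,\sigma$ and $\sigma*\nu$ are probability distributions on $\Zn$, each bounded by $b^2$. Our first result says that $\sigma*\nu$ controls the distortion of each entry, and that $\sigma*\nu$ is in turn controlled by a quantity the decoder can estimate.

\begin{theorem}[Spectrum of the phase]\label{thm:spec}
Let $\bx$ follow (\ref{eq:model}) with arbitrary support and amplitudes, let $P_0(k)=|F_k|^2$, and fix $\delta\in[b^{1/6},1]$. Then w.h.p., for all $k\in\Zn$,
\begin{align}
|F_k-\kappa x_k|&\le Cb\sqrt\delta\log^2n+C\sqrt{\frac{(\sigma*\nu)(k)\log n}{\delta}},\label{eq:dist}\\
(\sigma*\nu)(k)&\le2P_0^{(3)}(k)+Cb^{2+1/12}\log^5n.\label{eq:vis}
\end{align}
\end{theorem}

\begin{rem}[Small overlap]
We have $\nu(0)\le b^2$, and $\nu(t)\le\rho sb^4$ for $t\ne0$. Hence
\begin{equation}\label{eq:low}
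\|\sigma*\nu\|_\infty\le b^4+\rho sb^4\le2K^2\rho\,b^2 .
\end{equation}
For small $\rho$, (\ref{eq:dist}) therefore makes $\|\bF-\kappa\bx\|_\infty$ much smaller than $b$. For an interval with equal amplitudes, $\sigma*\nu$ is of order $b^2$ on $S$, and (\ref{eq:vis}) becomes necessary.
\end{rem}

\subsection{Arbitrary Support}
In this subsection $S\subset I:=\{0,\dots,\lfloor n/4\rfloor\}$, so the signal is zero-padded by a factor of four. Some such restriction is needed: if $S$ is a subgroup of $\Zn$, every positive filter supported on $S$ preserves both the support and the phases. The algorithm uses $2m$ frequencies and does not need to know $s$ or $R$.

\begin{quote}
{\bf Step 1 (screening).} Compute $\by$ from the first $m$ phases. With $\eta$ as in (\ref{eq:back}), put
\[
P(k)=\big(\max\{|y_k|-\eta,0\}\big)^2,\qquad T=\{k\in I:\ P(k)+P^{(3)}(k)\ge\eta^2\}.
\]
{\bf Step 2 (elimination).} Consider the real vector space
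\[
\mathcal V=\{\bu\in\CC^T:\ \Im(\overline{z_i}f_\bu(\omega_i))=0\text{ for }m<i\le2m\}.
\]
Find a nonzero $\bu\in\mathcal V$ whose last nonzero entry has the smallest possible index. Return $\pm\bu/\|\bu\|_2$, with the sign that makes $\pm\Re(\overline{z_1}f_\bu(\omega_1))$ positive.
\end{quote}

Step 1 takes a constant number of FFTs. Step 2 is Gaussian elimination with the columns ordered by index. The cost is $O(n\log n+m^3)$ exact arithmetic operations.

\begin{theorem}[Exact recovery for every support]\label{thm:every}
There are absolute constants $C_0,C$ such that the following holds. Let $S\subset I$ and $s\ge3$, and let $\bx$ follow (\ref{eq:model}). The algorithm returns $\bx$
\begin{enumerate}
\item[(a)] with probability at least $1-1/n$, if $s\ge(R\log n)^{C_0}$ and $m\ge CR^4s\log^6n$;
\item[(b)] with probability at least $1-1/n$, if $\rho\le(R\log n)^{-C_0}$ and $m\ge CR^2s\log n$;
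\item[(c)] with probability at least $1-\beta-1/n$, if $\beta\in(0,1)$ and $m\ge C(Rs^2/\beta)^6\log n$.
\end{enumerate}
\end{theorem}

Part (c), with $\beta=1/\log n$, covers the polylogarithmic sparsities left out by (a). Together they give the first informal theorem. For bounded $R$, part (b) has the same order as the guarantee of \cite{CRT}, which uses the magnitudes as well.

We prove the theorem through three lemmas. The first is deterministic.

\begin{lem}[Screening]\label{lem:screen}
If (\ref{eq:back}) holds, then $|T|\le m/32$, and $T$ contains every $k\in I$ with $|F_k|\ge3\eta$ or $P_0^{(3)}(k)\ge64\eta^2$.
\end{lem}
\begin{proof}
By (\ref{eq:back}), $\sqrt P\le\sqrt{P_0}\le\sqrt P+2\eta$. So $P$ and $P^{(3)}$ have total mass at most $1$, and $|T|\le2/\eta^2\le m/32$. Also $|F_k|\ge3\eta$ implies $P(k)\ge\eta^2$. Finally, substitute $P_0\le2P+8\eta^2$ into the three factors of $P_0^{(3)}$, one at a time. This gives $P_0^{(3)}\le8P^{(3)}+(1+2+4)\cdot8\eta^2$, so $P_0^{(3)}(k)\ge64\eta^2$ implies $P^{(3)}(k)\ge\eta^2$.
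\end{proof}

The second lemma shows that any small superset of $S$ is enough. It combines the factorization argument of \cite{HLO} with a dimension count, and it needs no bound on a condition number.

\begin{lem}[Elimination]\label{lem:elim}
Let $s\ge3$. For almost every $\bx$ and every $T$ with $S\subset T\subset I$ and $|T|\le m/32$, Step 2 returns $\bx$ with probability at least $1-e^{-m/4}$ over $\omega_{m+1},\dots,\omega_{2m}$.
\end{lem}
\begin{proof}
For a Laurent polynomial $U(w)=\sum_ku_kw^k$, let $U^\dagger(w)=\sum_k\overline{u_k}w^{-k}$. Let $X$ be the polynomial of $\bx$.

{\bf Coprimality:} We claim that almost surely $X$ and $X^\dagger$ have no common zero in $\CC^*=\CC\setminus\{0\}$. Regard $\bzeta$ as a point of $(\CC^*)^s$, with $1/\zeta_j$ in place of $\overline{\zeta_j}$. The substitution $\xi_j=\zeta_jw^j$ identifies the set of pairs $(\bzeta,w)$ such that $X(w)=X^\dagger(w)=0$ with
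\[
\Big\{\bm\xi\in(\CC^*)^s:\ \sum_ja_j\xi_j=0,\ \sum_ja_j/\xi_j=0\Big\}\times\CC^* .
\]
For $s\ge3$, the second sum is not identically zero on the hyperplane defined by the first, because one $\xi_j$ can tend to $0$ while the others stay away from $0$. So this variety has dimension at most $s-1$. Its projection lies in the zero set of a nonzero polynomial in $\bzeta$, which is a null set of the torus. This proves the claim. In particular, $f$ has no zeros.

{\bf The solution space:} Let $\mathcal V_0=\{\bu\in\CC^T:UX^\dagger=XU^\dagger\}$. By coprimality, each nonzero $\bu\in\mathcal V_0$ has $U=XL$ for a Laurent polynomial $L=L^\dagger$. The largest exponent of $L$ is nonnegative, and it is zero only if $L$ is a real constant. Thus the nonzero elements of $\mathcal V_0$ with the smallest last index are the real multiples of $\bx$.

{\bf Sampling:} At $w=\chi_1(\omega)$, the Laurent polynomial $UX^\dagger-XU^\dagger$ equals $2\bi\,\Im(\overline ff_\bu)(\omega)$. Hence $\mathcal V_0\subset\mathcal V$. If $\bu\notin\mathcal V_0$, this polynomial is nonzero with exponents in $[-n/4,n/4]$, so it vanishes at no more than $n/2$ frequencies. Impose the $m$ equations one by one. As long as the solution space is larger than $\mathcal V_0$, the next equation lowers its dimension with conditional probability at least $1/2$. The initial dimension is $2|T|\le m/16$. Therefore $\PP(\mathcal V\ne\mathcal V_0)\le\PP(\mathrm{Bin}(m,1/2)<m/16)\le e^{-m/4}$.
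\end{proof}

The third lemma is used only for part (c), and is proved in Appendix \ref{app:anti}.

\begin{lem}\label{lem:anti}
If $S\subset I$ and $s\ge2$, then $\PP(|F_j|\le t)\lesssim Rs\,t^{1/3}$ for all $j\in S$ and $t>0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:every}]
We work on the event (\ref{eq:back}). The set $T$ is independent of the last $m$ frequencies. By Lemmas \ref{lem:screen} and \ref{lem:elim}, it suffices to show that each $j\in S$ has $|F_j|\ge3\eta$ or $P_0^{(3)}(j)\ge64\eta^2$.

{\bf Part (a):} Take $\delta=c/(R^2\log^4n)$, with $c$ so small that the first term of (\ref{eq:dist}) is at most $a_{\min}/4$. Since $s^{-1/2}\le b\le Rs^{-1/2}\le(R\log n)^{1-C_0/2}$, we have $\delta\ge b^{1/6}$ for large $C_0$, and Theorem \ref{thm:spec} applies. Fix $j\in S$. If $|F_j|\ge a_{\min}/4$, then $|F_j|\ge3\eta$, because $m\ge CR^2s\log n$. Otherwise the second term of (\ref{eq:dist}) is at least $(\kappa-\frac12)a_{\min}$, so
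\begin{equation}\label{eq:hidden}
(\sigma*\nu)(j)\ge\frac{c\,a_{\min}^2\delta}{\log n}=\frac{c'b^2}{R^4\log^5n}.
\end{equation}
For large $C_0$, the last term of (\ref{eq:vis}) is at most half of the right-hand side. Hence
\[
P_0^{(3)}(j)\ge\frac{c'}{4R^4s\log^5n}\ge64\eta^2 .
\]

{\bf Part (b):} Since $\rho\ge1/s$, the condition on $s$ in (a) holds. By (\ref{eq:low}) and $K\le R$, (\ref{eq:hidden}) is impossible for large $C_0$. So only the first case above occurs.

{\bf Part (c):} By Lemma \ref{lem:anti}, some $j\in S$ has $|F_j|<3\eta$ with probability $O(Rs^2\eta^{1/3})$. This is at most $\beta$ under the condition on $m$.
\end{proof}

\section{Robust Recovery via Basis Pursuit}\label{sec:BP}
We now turn to the estimator (\ref{eq:BP}). Here $S\subset\Zn$ need not be zero-padded, and $a_{\min}$ plays no role. As in \cite{CNS}, we allow bounded noise on both sides of the phase function:
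\[
\breve\bz=\sign(\bPhi\bx+\btau_{(1)})+\btau_{(2)},\qquad\|\btau_{(1)}\|_\infty,\ \|\btau_{(2)}\|_\infty\le\tau_0 .
\]

\begin{theorem}[Exact and robust recovery]\label{thm:BP}
There are absolute constants $C_0,C$ such that the following holds. Let $\bx$ follow (\ref{eq:model}), and suppose that
\[
\rho\le(K\log n)^{-C_0},\qquad m\ge CK^2s\log^7n .
\]
Then with probability at least $1-1/n$, simultaneously for all $\tau_0\ge0$ and all such $\btau_{(1)},\btau_{(2)}$, every solution of (\ref{eq:BP}) with $\varepsilon=18\tau_0$ satisfies
\[
\|\bx^\sharp-\bx\|_2\le CK(\log n)^3\,\tau_0 .
\]
In particular, $\bx^\sharp=\bx$ in the noiseless case.
\end{theorem}

\begin{rem}[Gaussian entries]
If the nonzero entries are i.i.d.\ complex Gaussian before normalization, their phases are independent of their amplitudes and $K\lesssim\sqrt{\log n}$ w.h.p. By Remark \ref{rem:typ}, $O(s\log^8n)$ phases then suffice for a random support with $\log^Cn\le s\le n/\log^Cn$.
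\end{rem}

\begin{rem}[Approximately sparse signals]
If the signal is $\bx+\bu$, we may treat $\bPhi\bu$ as pre-sign noise. When the entries of the tail $\bu$ also have independent uniform phases, $\|\bPhi\bu\|_\infty\lesssim\sqrt{\log n}\,\|\bu\|_2$ w.h.p. With $\varepsilon$ chosen accordingly, $\|\bx^\sharp-\bx\|_2\lesssim K(\log n)^{7/2}\|\bu\|_2$.
\end{rem}

\begin{rem}[Deterministic signals]
Multiplying a fixed unit vector by one known mask of independent uniform phases produces (\ref{eq:model}). With such a mask, Theorems \ref{thm:every} and \ref{thm:BP} hold for arbitrary phases of the entries, and in particular for real signals.
\end{rem}

\subsection{Proof Strategy}
RIP is unavailable, so we use an inexact dual certificate, in the spirit of \cite{Gross,CP}. Our certificate is accurate only in $\ell_\infty$, even on $S$. It forces the error to lie almost entirely on $S$, and we show that $\bA_\bz$ is injective on such vectors.

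Let $\Gamma=C_1K\log^{5/2}n$ and $\tau_*=c_1/(\Gamma\sqrt{\log n})$. The absolute constant $C_1$ is fixed in Lemma \ref{lem:pop}, $c_1$ is fixed below, and the constants of Theorem \ref{thm:BP} are chosen last. For $\bd\in\CC^n$ define
\[
D(\bd)=\|\bd\|_2+\frac{\Gamma}{\sqrt s}\|\bd_{S^c}\|_1,\qquad\ell(\bd)=\frac{\Re\langle\by,\bd\rangle}\kappa,\qquad B(\bd)=\|\Im(\overline ff_\bd)\|_m .
\]
Note that $\|\bd\|_1\le\sqrt s\,D(\bd)$, and that $\ell(\bd)$ is the first entry of $\bA_\bz\bd$. The following lemma is proved in Appendix \ref{app:events}.

\begin{lem}\label{lem:events}
Under the hypotheses of Theorem \ref{thm:BP}, the following hold w.h.p., with implied constants that do not depend on $c_1$.
\begin{enumerate}
\item[(i)] For all $\bd$, we have $\|\bd\|_2\le|\ell(\bd)|+2B(\bd)+D(\bd)/4$ and $\|f_\bd\|_m\le2D(\bd)$.
\item[(ii)] There is $\bv$ with $\|\bv-\bzeta\|_\infty\le1/(4\Gamma)$ such that $|\Re\langle\bv,\bd\rangle|\lesssim\sqrt s\,(|\ell(\bd)|+B(\bd))$ for all $\bd$.
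\item[(iii)] We have $\frac12\le\ell(\bx)\le2$ and $\E_m\big[\tau_*^2/(\tau_*^2+|f|^2)\big]\lesssim\tau_*^2\log n$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:BP}]
Assume (\ref{eq:sup}) and (i)--(iii). If $\tau_0>\tau_*$, the claimed bound exceeds $2$ for large $C$. So let $\tau_0\le\tau_*$.

{\bf Feasibility:} Put $\bx^\star=\bx/\ell(\bx)$, so that $\bA_\bz\bx^\star=\be_1$. Let $\bm\epsilon=\breve\bz-\bz$. By (\ref{eq:sign}) and (iii),
\begin{equation}\label{eq:noise}
|\epsilon_if(\omega_i)|\le(2+|f(\omega_i)|)\tau_0,\qquad m^{-1/2}\|\bm\epsilon\|_2\lesssim\tau_*\sqrt{\log n}=c_1/\Gamma .
\end{equation}
By (i), $\|f\|_m\le2$. Hence $\|\bA_{\breve\bz}\bx^\star-\be_1\|_2=\|\bA_{\bm\epsilon}\bx^\star\|_2\le2(1+\kappa^{-1})\cdot4\tau_0\le\varepsilon$.

{\bf The error inequality:} Let $\bd=\hat\bx-\bx^\star$. By optimality,
\[
\|\bx^\star\|_1\ge\|\bx^\star+\bd\|_1\ge\|\bx^\star\|_1+\Re\langle\bzeta,\bd\rangle+\|\bd_{S^c}\|_1 .
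\]
With (ii), this gives $\|\bd_{S^c}\|_1\le C\sqrt s\,(|\ell(\bd)|+B(\bd))+\sqrt s\,D(\bd)/(4\Gamma)$. Multiply by $\Gamma/\sqrt s$, add (i), and move $D(\bd)/2$ to the left. We obtain
\begin{equation}\label{eq:D}
D(\bd)\lesssim\Gamma\,(|\ell(\bd)|+B(\bd)).
\end{equation}

{\bf Completing the proof:} We have $\bA_\bz\bd=\bA_{\breve\bz}\bd-\bA_{\bm\epsilon}\bd$ and $\|\bA_{\breve\bz}\bd\|_2\le2\varepsilon$. Also $\Im(\overline ff_\bd)=|f|\,\Im(\overline{z_i}f_\bd)$ at $\omega_i$. Therefore
\[
|\ell(\bd)|\le2\varepsilon+\frac{\|\bm\epsilon\|_2}{\kappa\sqrt m}\|f_\bd\|_m,\qquad B(\bd)\le2\varepsilon\|f\|_{L^\infty}+\max_i|\epsilon_if(\omega_i)|\cdot\|f_\bd\|_m .
\]
By (\ref{eq:sup}), (\ref{eq:noise}) and (i), the sum is $O(\tau_0\sqrt{\log n}+c_1D(\bd)/\Gamma)$. For small $c_1$, (\ref{eq:D}) now gives $D(\bd)\lesssim\Gamma\tau_0\sqrt{\log n}$. Finally, $\|\bx^\sharp-\bx\|_2\le2\|\bd\|_2/\|\bx^\star\|_2\le4D(\bd)$.
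\end{proof}

\section{Conclusion}\label{sec:con}
We showed that a near-linear number of Fourier phases suffices to recover a sparse signal exactly and efficiently, although uniform recovery and RIP both fail. Screening followed by elimination handles every support. Linearized basis pursuit handles supports of small overlap and is robust to noise. The results have three limitations, each of which suggests a question.
\begin{itemize}
\item {\it Arbitrary support with arbitrary amplitudes.} Theorem \ref{thm:every} depends polynomially on $R$, and Theorem \ref{thm:BP} needs small overlap. Can both restrictions be removed at once?
\item {\it Real signals.} Our proofs use the circular symmetry of the entries. Do the results hold, without a mask, for real entries with random signs?
\item {\it Noise and logarithms.} Theorem \ref{thm:every} assumes exact data and arithmetic. What is the optimal noise sensitivity for a given support, and does (\ref{eq:BP}) already succeed with $O(s\log n)$ phases?
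\end{itemize}

\appendix
\section{Spectrum of the Phase (Theorem \ref{thm:spec})}\label{app:A}

\subsection{Technical Contributions}
For Gaussian coefficients, $\sigma(k)$ is the mean of $|F_k|^2$. Series of this kind are classical in the study of hard limiters \cite{VM}. We need high-probability bounds on individual coefficients, with fixed amplitudes and at a precision finer than $b$. A direct Gaussian approximation is too coarse for this, and $\sign$ is singular at the origin.

We therefore split $\sign$ into a smooth part and a rough part. For the smooth part, Lindeberg's replacement method is applied to the \emph{gradient} of a coefficient, where coarse precision is enough. The rough part is written approximately as a Laplacian on the torus and integrated by parts, as in Stein's method for concentration \cite{Cha}. The monotonicity of $\lambda_r$ then links the distortion to the observed spectrum.

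\subsection{Gaussian Comparison}\label{app:gauss}
Let $G$ and $G_j$ be independent circular complex Gaussians with $\E|G|^2=1$, and let $f_G=\sum_ja_jG_j\chi_j$. For a weight $W:\Zn\to[0,1]$, put $\|g\|_W^2=\sum_kW(k)|g[k]|^2\le\|g\|_{L^2}^2$.

\begin{lem}\label{lem:lind}
If $\varphi:\CC\to\CC$ and its real derivatives of order at most $3$ are bounded by $M$, then
\[
\Big\|\,\|\varphi(f)\|_W-\big(\E\|\varphi(f_G)\|_W^2\big)^{1/2}\Big\|_{(p)}\lesssim M\sqrt{pb}.
\]
\end{lem}
\begin{proof}
Since $|\chi_j|=1$, the third derivatives of $\bu\mapsto\|\varphi(f_\bu)\|_W^2$ in any one coordinate are $O(M^2)$. The variables $\zeta_j$ and $G_j$ have the same moments up to order two. Replacing them one at a time changes $\E\|\varphi(f)\|_W^2$ by $O(M^2\sum_ja_j^3)=O(M^2b)$, and so changes its square root by $O(M\sqrt b)$. By Parseval's identity, $\|\varphi(f)\|_W$ is an $O(Mb)$-Lipschitz function of $(\theta_j)$. By (\ref{eq:poin}), it is within $O(Mb\sqrt p)$ in $\|\cdot\|_{(p)}$ of its mean, and hence of its root mean square.
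\end{proof}

Let $\partial,\bar\partial$ be the Wirtinger derivatives, and let $H_{r,r'}$ be the complex Hermite polynomials, orthonormal for the law of $G$ \cite{Ito}. They satisfy $\partial H_{r,r'}=\sqrt r\,H_{r-1,r'}$ and $\bar\partial H_{r,r'}=\sqrt{r'}H_{r,r'-1}$. If $G',G''$ are jointly circular standard Gaussians with $\E G'\overline{G''}=\varrho$, then $\E H_{r,r'}(G')\overline{H_{r,r'}(G'')}=\varrho^r\overline\varrho^{\,r'}$, and polynomials with different indices are uncorrelated. For $f_G(\omega)$ and $f_G(\omega')$ we have $\varrho=\sum_j\mu(j)\chi_j(\omega-\omega')$. Consequently, for $\varphi=\sum\varphi_{r,r'}H_{r,r'}$,
\begin{equation}\label{eq:herm}
\E\big|\varphi(f_G)[k]\big|^2=\sum_{r,r'}|\varphi_{r,r'}|^2\,(\mu^{*r}*\tilde\mu^{*r'})(k).
\end{equation}
By rotation symmetry, the expansion of $\sign$ involves only $H_{r+1,r}(w)=(-1)^rwL_r^{(1)}(|w|^2)/\sqrt{r+1}$, where $L^{(1)}_r$ is a Laguerre polynomial. The generating function $\sum_rL^{(1)}_r(y)u^r=(1-u)^{-2}e^{-yu/(1-u)}$ gives $\int_0^\infty y^{1/2}L_r^{(1)}(y)e^{-y}dy=\kappa4^{-r}\binom{2r}r$. Hence
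\[
\sign=\sum_{r\ge0}(-1)^r\sqrt{\lambda_r}\,H_{r+1,r},\qquad\sum_r\lambda_r=1,\qquad\E\big|(\sign f_G)[k]\big|^2=\sigma(k).
\]

\subsection{Smoothing}
For $0<t\le1$ let $\varphi_t(w)=\E\sign(e^{-t}w+\sqrt{1-e^{-2t}}\,G)$. This is the Ornstein--Uhlenbeck semigroup. It multiplies the coefficient of $H_{r+1,r}$ by $e^{-(2r+1)t}$, and
\[
\frac{d}{dt}\varphi_t=\mathcal L\varphi_t,\qquad\mathcal L=2\partial\bar\partial-w\partial-\overline w\bar\partial .
\]
For $0\le r\le4$ we have
\begin{equation}\label{eq:der}
|\nabla^r\varphi_t(w)|\lesssim(t+|w|^2)^{-r/2},\qquad|\varphi_t(w)-\sign(w)|^2\lesssim\frac t{t+|w|^2}.
\end{equation}
Indeed, $\varphi_t(w)=\Psi(w/\sqrt{e^{2t}-1})$ with $\Psi(w)=\E\sign(w+G)$, so the second bound follows from (\ref{eq:sign}). For the first, split $\sign$ by a smooth cutoff near $0$. The Gaussian convolution of the compactly supported piece is a Schwartz function. The other piece has $r$th derivatives $O((1+|w|)^{-r})$, and Gaussian convolution preserves this bound.

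Put $J_t=\E_\omega[t/(t+|f|^2)]$, which increases with $t$. Apply Lemma \ref{lem:lind} to $w\mapsto\sqrt{t/(t+|w|^2)}$ with $W\equiv1$ and $M\lesssim t^{-3/2}$. The Gaussian mean square is $O(t\log(e/t))$. Since $b\ge n^{-1/2}$, we obtain
\begin{equation}\label{eq:J}
\big\|\sqrt{J_t}\big\|_{(p)}\lesssim\sqrt{t\log n}\qquad\text{for }b^{1/6}\le t\le1 .
\end{equation}

\subsection{Bound on the Smooth Part}
\begin{lem}\label{lem:smooth}
For every $k$, $\ \big\|\varphi_\delta(f)[k]-\kappa x_k\big\|_{(p)}\lesssim\sqrt{p\,(\sigma*\nu)(k)/\delta}+pb\delta$.
\end{lem}
\begin{proof}
For any smooth $\psi$, the chain rule gives
\begin{equation}\label{eq:chain}
\frac{\partial}{\partial\theta_j}\psi(f)[k]=\bi x_j\,(\partial\psi)(f)[k-j]-\bi\overline{x_j}\,(\bar\partial\psi)(f)[k+j].
\end{equation}
Take $\psi(w)=\varphi_\delta(w)-e^{-\delta}\kappa w$, which is $\varphi_\delta$ without its $r=0$ term, and let $Y=\psi(f)[k]$. Since $\psi$ is odd, $\E Y=0$. With $W(l)=\mu(k-l)/b^2$ and $W'(l)=\mu(l-k)/b^2$, (\ref{eq:chain}) gives
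\[
|\nabla Y|\le b\|(\partial\psi)(f)\|_W+b\|(\bar\partial\psi)(f)\|_{W'} .
\]
By (\ref{eq:herm}), $ye^{-2y\delta}\le1/\delta$ and $\lambda_r\le\lambda_{r-1}$,
\begin{align*}
b^2\E\|(\partial\psi)(f_G)\|_W^2+b^2\E\|(\bar\partial\psi)(f_G)\|_{W'}^2&=\sum_{r\ge1}(2r+1)e^{-2(2r+1)\delta}\lambda_r\,(\mu*\nu^{*r})(k)\\
&\le\frac1\delta\sum_{r\ge1}\lambda_{r-1}(\mu*\nu^{*r})(k)=\frac{(\sigma*\nu)(k)}\delta .
\end{align*}
Lemma \ref{lem:lind} applies to $\partial\psi$ and $\bar\partial\psi$ with $M\lesssim\delta^{-2}$, and $\delta^{-2}\sqrt b\le\delta$. Hence
\[
\big\||\nabla Y|\big\|_{(p)}\lesssim\sqrt{(\sigma*\nu)(k)/\delta}+b\delta\sqrt p .
\]
The claim follows from (\ref{eq:poin}) and $(1-e^{-\delta})|x_k|\le b\delta$.
\end{proof}

\subsection{Bound on the Rough Part}
\begin{lem}\label{lem:rough}
W.h.p., $|F_k-\varphi_\delta(f)[k]|\lesssim b\sqrt\delta\log^2n$ for all $k$.
\end{lem}
\begin{proof}
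{\bf One scale:} Fix $k$ and $0<t\le\delta/2$. Let $g=\varphi_t-\varphi_{2t}$ and $u=\int_t^{2t}\varphi_{t'}\,dt'$, so that $g=-\mathcal Lu$. Let $\Delta=\sum_{j\in S}\partial^2/\partial\theta_j^2$. Differentiating twice and using $\sum_ja_j^2=1$, we find
\[
\Delta\,u(f)=(\mathcal Lu)(f)-q\,(\partial^2u)(f)-\overline q\,(\bar\partial^2u)(f),
\]
with $q$ as in (\ref{eq:sup}). Thus $Y=g(f)[k]$ and $U=u(f)[k]$ satisfy $Y=-\Delta U+Z$, where by (\ref{eq:der})
\[
|Z|\lesssim\|q\|_{L^2}\Big\|\frac t{t+|f|^2}\Big\|_{L^2}\lesssim b\sqrt{J_t}.
\]
By (\ref{eq:chain}), Parseval's identity and (\ref{eq:der}), we also have $|\nabla Y|\lesssim b\sqrt{J_t/t}$ and $|\nabla U|\lesssim b\sqrt{tJ_t}$. The powers of $t$ cancel in the product. Integration by parts on the torus gives
\[
\E|Y|^p=\E\big[|Y|^{p-2}\overline Y(-\Delta U+Z)\big]\le(p-1)\E\big[|Y|^{p-2}|\nabla Y||\nabla U|\big]+\E\big[|Y|^{p-1}|Z|\big].
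\]
With $A=b\|\sqrt{J_t}\|_{(p)}$, H\"older's inequality yields $\|Y\|_{(p)}^2\lesssim pA^2+A\|Y\|_{(p)}$. Since $J_t\le J_\delta$, (\ref{eq:J}) gives
\[
\|Y\|_{(p)}\lesssim\sqrt p\,A\lesssim b\sqrt\delta\log n .
\]

{\bf Summing the scales:} Sum over $t=\delta/2,\delta/4,\dots,t_0$, where $t_0$ is the first of these below $n^{-14}$. There are $O(\log n)$ terms. So w.h.p.\ $|\varphi_{t_0}(f)[k]-\varphi_\delta(f)[k]|\lesssim b\sqrt\delta\log^2n$ for all $k$.

Given all phases except that of a largest entry, $f(\omega)$ is uniform on a circle of radius $b$. Hence $\PP(|f(\omega)|\le n^{-5})\le n^{-5}/b$, and w.h.p.\ $|f|>n^{-5}$ everywhere. Then (\ref{eq:der}) gives $\|\sign f-\varphi_{t_0}(f)\|_{L^\infty}\lesssim n^{-2}\le b\sqrt\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:spec}}
\begin{proof}
Lemmas \ref{lem:smooth} and \ref{lem:rough}, with a union bound over $k$, give (\ref{eq:dist}). The case $\delta=1$ also shows that w.h.p.\ $\|P_0\|_\infty\lesssim b^2\log^4n$.

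For (\ref{eq:vis}), take $t=b^{1/6}$ and a weight $W$. By (\ref{eq:der}) and (\ref{eq:J}), replacing $\sign$ by $\varphi_t$ changes $\|\sign f\|_W$ by $O(\sqrt{t\log n})$ in $\|\cdot\|_{(p)}$. It changes $(\E\|\sign f_G\|_W^2)^{1/2}$ by at most the same order. Lemma \ref{lem:lind} applies to $\varphi_t$ with $M\lesssim t^{-3/2}$. Therefore
\[
\Big\|\Big(\sum_kW(k)P_0(k)\Big)^{1/2}-\Big(\sum_kW(k)\sigma(k)\Big)^{1/2}\Big\|_{(p)}\lesssim b^{1/12}\sqrt{\log n}.
\]
Both sums are at most $1$, so the same bound holds without the square roots. Use the $2n$ weights $W(k)=(1+\Re\chi_k(\omega))/2$ and $W(k)=(1+\Im\chi_k(\omega))/2$, $\omega\in\Zn$. Since $P_0$ and $\sigma$ both have mass $1$, w.h.p.
\[
\|f_{P_0}-f_\sigma\|_{L^\infty}\lesssim b^{1/12}\sqrt{\log n}.
\]
Now $P_0^{(3)}(k)=(|f_{P_0}|^2f_{P_0})[k]$, and likewise for $\sigma$. We also have $\big||w|^2w-|w'|^2w'\big|\le\frac32|w-w'|(|w|^2+|w'|^2)$. Hence, by Parseval's identity,
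\[
\|P_0^{(3)}-\sigma^{(3)}\|_\infty\lesssim b^{1/12}\sqrt{\log n}\,\big(\|P_0\|_2^2+\|\sigma\|_2^2\big)\lesssim b^{2+1/12}\log^5n,
\]
where we used $\|P_0\|_2^2\le\|P_0\|_\infty$ and $\|\sigma\|_2^2\le b^2$. Finally, $\sigma\ge\frac\pi4\mu$ implies $\sigma^{(3)}\ge(\frac\pi4)^2\sigma*\nu\ge\frac12\sigma*\nu$.
\end{proof}

\section{Deferred Proofs (Lemmas \ref{lem:events} \& \ref{lem:anti})}\label{app:B}

\subsection{Tools}
We use five known results. Below, $\bzeta'$ is an independent copy of $\bzeta$.
\begin{enumerate}
\item[(T1)] {\it Decoupling} \cite[Thm.~3.4.1]{PG}. For functions $h_{ij}$ with values in a normed space and all $t>0$,
\[
\PP\Big(\Big\|\sum_{i\ne j}h_{ij}(\zeta_i,\zeta_j)\Big\|>t\Big)\le C\,\PP\Big(C\Big\|\sum_{i\ne j}h_{ij}(\zeta_i,\zeta'_j)\Big\|>t\Big).
\]
\item[(T2)] {\it Noncommutative Khintchine inequality, applied twice} \cite{HP,BLNH}. Let $\bM_{ij}=(M_{ijkl})_{k,l\in S}$ for $i,j\in S$. The operator norm of $\sum_{i,j}\zeta_i\zeta_j'\bM_{ij}$ has $\|\cdot\|_{(p)}$-norm at most $Cp$ times the largest operator norm of the four flattenings of $(M_{ijkl})$ in which $k$ is a row index and $l$ is a column index.
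\item[(T3)] {\it Suprema of chaos} \cite[Thm.~1.4]{KMR}. Let $\mathcal M=-\mathcal M$ be a set of matrices with radii $d_F$ and $d_{\rm op}$ in the Frobenius and operator norms. Let $\gamma=\gamma_2(\mathcal M,\|\cdot\|_{\rm op})+d_{\rm op}\sqrt{\log n}$, where $\gamma_2$ is Talagrand's functional. For a Rademacher vector $\bm\xi$, w.h.p.
\[
\sup_{\bM\in\mathcal M}\big|\|\bM\bm\xi\|_2^2-\|\bM\|_F^2\big|\lesssim\gamma(\gamma+d_F).
\]
\item[(T4)] {\it Sampling} \cite[Thm.~1.1]{BDJR}. Let $\mathbf X_i\in\CC^N$, $N\le2n$, be i.i.d.\ with coordinates $O(\sqrt{\log n})$, and put $Q(\bu)=\E|\langle\mathbf X_1,\bu\rangle|^2$. For every fixed $c_0>0$, if $m\ge C(c_0)s\log^4n$, then w.h.p.
\[
\Big|\frac1m\sum_i|\langle\mathbf X_i,\bu\rangle|^2-Q(\bu)\Big|\le c_0\max\Big\{Q(\bu),\frac{\|\bu\|_1^2}{2s}\Big\}\qquad\text{for all }\bu .
\]
This is the cited theorem for the set $\{Q(\bu)\le1,\ \|\bu\|_1^2\le2s\}$, extended by homogeneity.
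\item[(T5)] {\it Hypercontractivity} \cite{Wei}. A polynomial $Y$ of degree $3$ in the $\zeta_j$ and $\overline{\zeta_j}$ satisfies $\|Y\|_{(p)}\le p^{3/2}(\E|Y|^2)^{1/2}$.
\end{enumerate}

\subsection{Injectivity Near the Support}
Define the real quadratic form
\[
Q(\bd)=2\|\Im(\overline ff_\bd)\|_{L^2}^2=\E_\omega\big(|f|^2|f_\bd|^2\big)-\Re\,\E_\omega\big(\overline f^2f_\bd^2\big),
\]
and let $c_0=1/100$.

\begin{lem}\label{lem:pop}
Suppose $\rho\le(K\log n)^{-C_0}$. If $C_0$ and $C_1$ are large enough, then w.h.p., for all $\bd\in\CC^n$,
\[
\Big|Q(\bd)-\|\bd\|_2^2-|\langle\bx,\bd\rangle|^2+2\Re\big(\langle\bx,\bd\rangle^2\big)\Big|\le c_0D(\bd)^2 .
\]
\end{lem}
\begin{proof}
We may assume $D(\bd)=1$. Then $\bd=\bu+\bv$, where $\bu$ is supported on $S$ with $\|\bu\|_2\le1$, and
\[
\bv\in\mathcal D=\{\bv:\ \bv_S=0,\ \|\bv\|_2\le1,\ \|\bv\|_1\le\sqrt s/\Gamma\}.
\]
We treat $Q(\bu)$, $Q(\bv)$ and the cross term in turn. Recall that $b\le K\sqrt\rho$.

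{\bf On the support:} Call a solution of $k_1+k_2=k_3+k_4$ in $S^4$ nontrivial if $\{k_1,k_2\}\cap\{k_3,k_4\}=\emptyset$. Expanding and separating the trivial solutions gives
\begin{align*}
\E_\omega\big(|f|^2|f_\bu|^2\big)&=\|\bu\|_2^2+|\langle\bx,\bu\rangle|^2-\sum_j|x_ju_j|^2+\sum_{\substack{i+l=j+k\\\text{nontrivial}}}x_i\overline{x_j}\,\overline{u_k}u_l,\\
\E_\omega\big(\overline f^2f_\bu^2\big)&=2\langle\bx,\bu\rangle^2-2\sum_j\overline{x_j}^2u_j^2+\E_\omega(\overline qf_\bu^2)+\sum_{\substack{i+j=k+l,\ i\ne j\\\text{nontrivial}}}\overline{x_ix_j}\,u_ku_l .
\end{align*}
By (\ref{eq:sup}), the single sums and the term with $q$ are $O(b\sqrt{\log n})$. Each of the two remaining sums has $i\ne j$ and is bounded by the operator norm of a matrix indexed by $(k,l)$. We apply (T1) and (T2). The coefficient tensor has entries at most $b^2$ and is supported on nontrivial solutions. There are two kinds of flattening.
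\begin{itemize}
\item One index against three. Any three indices determine the fourth, and fixing one index leaves at most $s\cdot\rho s$ nontrivial solutions. So the norm is at most $b^2\sqrt{\rho s^2}=K^2\sqrt\rho$.
\item Two indices against two. The matrix is block diagonal, with blocks labeled by a sum or by a nonzero difference. Each block has at most $\rho s$ rows and columns. So the norm is at most $b^2\rho s=K^2\rho$.
\end{itemize}
Thus w.h.p.\ the expression in the lemma, evaluated at $\bu$, is $O(K^2\sqrt\rho\log n)$ for all such $\bu$.

{\bf Off the support:} Let $L=\sqrt s/\Gamma$, and equip $\mathcal D$ with the norm $\|f_\bv\|_{L^\infty}\le\|\bv\|_1\le L$. Its metric entropy at radius $t\le L$ is $O(L^2t^{-2}\log^2n)$ by Maurey's empirical method, and $O(n\log(3L/t))$ by volume comparison. Use the first bound for $t\ge L/n$ and the second for $t<L/n$. Dudley's integral then gives
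\begin{equation}\label{eq:gamma}
b\,\gamma_2(\mathcal D)+bL\sqrt{\log n}\lesssim bL\log^2n=\frac1{C_1\sqrt{\log n}} .
\end{equation}
Multiplying the $x_j$ by independent signs $\xi_j$ does not change their law. Conditionally on $\bx$, apply (T3) to the maps
\[
\bm\xi\mapsto\sqrt2\,\Im\Big(\sum_j\xi_j\overline{x_j\chi_j}\,f_\bv\Big)\in L^2,\qquad\bv\in\mathcal D .
\]
They depend real-linearly on $\bv$, have operator norm at most $\sqrt2\,b\|f_\bv\|_{L^\infty}$, and have squared Frobenius norm $\|\bv\|_2^2-\Re\,\E_\omega(\overline qf_\bv^2)$. By (\ref{eq:gamma}) and (\ref{eq:sup}), w.h.p.
\[
\sup_{\bv\in\mathcal D}\big|Q(\bv)-\|\bv\|_2^2\big|\lesssim C_1^{-1}+b\sqrt{\log n}.
\]

{\bf The cross term:} We have
\[
|Q(\bu+\bv)-Q(\bu)-Q(\bv)|\le2\big\|(|f|^2f_\bv)[S]\big\|_2+2\big\|(f^2\overline{f_\bv})[S]\big\|_2 .
\]
Expand $|f|^2$ and $f^2$ as sums over $(i,j)\in S^2$. The diagonal of the first contributes $f_\bv[S]=0$, and that of the second contributes at most $\|q\|_{L^\infty}$. The same holds if one factor $f$ is replaced by an independent copy $f'=f_{\bx'}$, with a function distributed as $q$ in place of $q$. By (T1), it therefore suffices to bound, uniformly over $\bv\in\mathcal D$, the norms of
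\[
(\overline{f'}g)[S]=\Big(\sum_j\overline{x'_j}\,g[k+j]\Big)_{k\in S},\qquad(f'h)[S]=\Big(\sum_jx'_j\,h[k-j]\Big)_{k\in S},
\]
where $g=ff_\bv$ and $h=f\overline{f_\bv}$. Condition on $f$ obeying (\ref{eq:sup}), and insert signs $\xi_j$ in $\bx'$ as before. Both vectors are linear in $\bm\xi$, through matrices that are real-linear in $\bv$ and have operator norm at most $b\|f\|_{L^\infty}\|f_\bv\|_{L^\infty}$.

Each sum $k+j$ and each nonzero difference $k-j$ occurs at most $\rho s$ times, and $h[0]=\langle\bv,\bx\rangle=0$. So both squared Frobenius norms are at most $b^2\rho s\|f\|_{L^\infty}^2\lesssim K^2\rho\log n$. By (T3) and (\ref{eq:gamma}), w.h.p.\ the cross term is $O(K\sqrt{\rho\log n}+C_1^{-1})$.

Since $\langle\bx,\bd\rangle=\langle\bx,\bu\rangle$, the total error is $O(K^2\sqrt\rho\log n+C_1^{-1})$. This is at most $c_0$ for large $C_0$ and $C_1$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:events}}\label{app:events}
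\begin{proof}
Since $b\le K\sqrt\rho$, the choice $\delta=\rho^{1/13}$ is admissible in Theorem \ref{thm:spec} for large $C_0$. By (\ref{eq:dist}) and (\ref{eq:low}), w.h.p.
\begin{equation}\label{eq:Fx}
\sqrt s\,\|\bF/\kappa-\bx\|_\infty\le CK^2\rho^{1/26}\log^2n\le\frac1{16\Gamma}.
\end{equation}
With (\ref{eq:back}), this gives $\sqrt s\|\by/\kappa-\bx\|_\infty\le c_0$. Hence
\begin{equation}\label{eq:ell}
|\ell(\bd)-\Re\langle\bx,\bd\rangle|\le c_0D(\bd)\qquad\text{for all }\bd .
\end{equation}

{\bf Establishing (i):} Condition on $\bx$ obeying (\ref{eq:sup}). Apply (T4) to $\bd\mapsto f_\bd(\omega_i)$, and to $\bd\mapsto\sqrt2\,\Im(\overline ff_\bd)(\omega_i)$ viewed as a functional on $\mathbb R^{2n}$. The first application gives $\|f_\bd\|_m\le2D(\bd)$. The second gives
\begin{equation}\label{eq:BQ}
|2B(\bd)^2-Q(\bd)|\le c_0\max\{Q(\bd),D(\bd)^2\},
\end{equation}
and so $Q(\bd)\le4B(\bd)^2+2c_0D(\bd)^2$. For $\alpha\in\CC$ we have $|\alpha|^2-2\Re(\alpha^2)\ge-(\Re\alpha)^2$. Lemma \ref{lem:pop} therefore yields
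\[
\|\bd\|_2^2\le(\Re\langle\bx,\bd\rangle)^2+4B(\bd)^2+3c_0D(\bd)^2 .
\]
Now (i) follows from (\ref{eq:ell}) and $c_0+\sqrt{3c_0}<1/4$.

{\bf Establishing (ii):} Let $\bw=\bzeta-\|\bx\|_1\bx$. On $S$ we have $w_j=\beta_j\zeta_j$ with deterministic $\beta_j=1-\|\bx\|_1a_j$. These numbers satisfy $|\beta_j|\le K$, $\sum_ja_j\beta_j=0$ and $\sum_j\beta_j^2\le s$. Define
\[
V=\frac{\|\bx\|_1}\kappa\sign f+|f|^2f_\bw-f^2\overline{f_\bw},\qquad v_k=\E_m(V\overline{\chi_k}).
\]
The cubic part of $V$ equals $2\bi f\,\Im(\overline ff_\bw)$. Hence
\[
\Re\langle\bv,\bd\rangle=\|\bx\|_1\ell(\bd)+2\,\E_m\big[\Im(\overline ff_\bw)\,\Im(\overline ff_\bd)\big].
\]
Since $\langle\bx,\bw\rangle=0$, Lemma \ref{lem:pop} gives $Q(\bw)\le2s$, and (\ref{eq:BQ}) gives $B(\bw)\lesssim\sqrt s$. The bound on $\Re\langle\bv,\bd\rangle$ follows by Cauchy--Schwarz.

It remains to compare $\bv$ with $\bzeta$. The $k$th coefficient of the cubic part is
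\[
\sum_{\substack{i,l,j\in S\\i+l-j=k}}\zeta_i\zeta_l\overline{\zeta_j}\;a_i(\beta_la_j-a_l\beta_j).
\]
The terms with $j=l$ vanish. The terms with $j=i$ occur only for $l=k\in S$, and they add up to $\zeta_k\sum_ia_i(\beta_ka_i-a_k\beta_i)=w_k$. At most $\rho s^2$ terms remain, each with coefficient at most $2Kb^2$. Each monomial occurs in at most two of them, and distinct monomials are orthonormal. So their sum has mean square at most $8K^6\rho$. By (T5), it is $O(K^3\sqrt\rho\log^{3/2}n)$ for all $k$ w.h.p., which is at most $1/(16\Gamma)$ for large $C_0$. Together with (\ref{eq:Fx}), this gives
\[
\max_k|V[k]-\zeta_k|\le\frac1{8\Gamma}.
\]
By Hoeffding's inequality, $\|f_\bw\|_{L^\infty}\lesssim\sqrt{s\log n}$ w.h.p. With (\ref{eq:sup}) and $Q(\bw)\le2s$, we get $\|V\|_{L^2}\lesssim\sqrt{s\log n}$ and $\|V\|_{L^\infty}\lesssim\sqrt s\log^{3/2}n$. Conditionally on $\bx$, Bernstein's inequality shows that w.h.p.
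\[
\max_k|v_k-V[k]|\lesssim\sqrt{\frac{s\log^2n}m}+\frac{\sqrt s\log^{5/2}n}m .
\]
For $m\ge CK^2s\log^7n$ with large $C$, the left-hand side is thus at most $1/(8\Gamma)$. This proves (ii).

{\bf Establishing (iii):} The bound on $\ell(\bx)$ is (\ref{eq:ell}) with $\bd=\bx$. For large $C_0$ we have $t:=\tau_*^2\ge b^{1/6}$, so $J_t\lesssim t\log n$ w.h.p.\ by (\ref{eq:J}). By Hoeffding's inequality, the sample average of $t/(t+|f|^2)$ exceeds $J_t$ by at most $\eta\le s^{-1/2}\le b\le t$ w.h.p.
\end{proof}

\subsection{Proof of Lemma \ref{lem:anti}}\label{app:anti}
\begin{proof}
Let $w,w'$ have modulus at most $\sqrt s$, and let $\alpha$ be the angle between them. Using $1-\cos\alpha\ge\frac12\sin^2\alpha$, we get
\[
\Re\big[(w-w')\overline{(\sign w-\sign w')}\big]=(|w|+|w'|)(1-\cos\alpha)\ge s^{-3/2}\big(\Im(\overline ww')\big)^2 .
\]
Let $\bx'$ differ from $\bx$ only in the phase $\theta_j$, let $F_j'=(\sign f_{\bx'})[j]$, and put $h=x_j'-x_j$. Apply the inequality to $f(\omega)$ and $f_{\bx'}(\omega)$, and average over $\omega$. This gives
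\[
|h|\,|F_j-F_j'|\ge s^{-3/2}\,\E_\omega\big(\Im(\overline fh\chi_j)\big)^2\ge\frac{|h|^2Z}{2s^{3/2}},\qquad Z:=1-|f^2[2j]| .
\]
Fix the other phases and some $u>0$. The values of $x_j$ for which $|F_j|\le t$ and $Z\ge u$ then form a set of diameter at most $4ts^{3/2}/u$. Hence
\[
\PP(|F_j|\le t)\lesssim\frac{ts^{3/2}}{u\,a_{\min}}+\PP(Z<u).
\]
To bound the last term, note that $f^2[2j]=\sum_lx_lx_{2j-l}$ and $\sum_la_la_{2j-l}=1-\frac12\sum_l(a_l-a_{2j-l})^2$. Pick $i\in S\setminus\{j\}$ and let $i'=2j-i$. Since $S\subset I$, we have $i'\notin\{i,j\}$. If $i'\notin S$, then $Z\ge a_{\min}^2$. If $i'\in S$, then
\[
Z\ge a_j^2+2a_ia_{i'}-|x_j^2+2x_ix_{i'}|\ge\tfrac12a_{\min}^2\big(1-\cos(2\theta_j-\theta_i-\theta_{i'})\big),
\]
and the angle is uniform. In both cases $\PP(Z<u)\lesssim\sqrt u/a_{\min}$. Taking $u=st^{2/3}$ and using $a_{\min}\ge1/(R\sqrt s)$ completes the proof.
\end{proof}

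\end{document}
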